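# Stirring many grains of sand

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Brownian stirrer pushes $N$ hard balls around a flat torus with edge length $r$ and dimension $d\ge2$. It is shown that the stationary distribution of the centers is the product of uniform distributions plus a sum of pair corrections of size $r^{-d}$, with an error $o(r^{-d})$ in total variation. In particular, its distance from the product measure is asymptotic to $c\binom N2r^{-d}$, with $0<c<\infty$. For $d\ge3$, the centers converge to independent Brownian motions on every diverging local time scale $n$. For $d=2$, this holds for all starting positions if and only if $n/\log r\to\infty$.

## 1. Introduction

Burdzy [B] introduced the following model. Two hard balls ("grains") rest in a large torus. A Brownian particle (the "stirrer") pushes them out of its way, and they may push each other. All motion comes from a single noise, and the question is how much dependence this creates.

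The main theorems of [B] say that the dependence disappears on large scales. The centers converge to independent Brownian motions. Their stationary distribution, rescaled to the unit torus, converges weakly to the product of uniform distributions. No rate is given. A related model, with point-like grains that do not interact, was studied in [BCP].

We will determine the dependence to first order, in total variation and without rescaling. We will also find the exact range of time scales on which the invariance principle holds. Both results cover the model of [B]. They also remove the two simplifications pointed out there: the number $N$ of grains is arbitrary, and the stirrer may have a positive radius.

The number $N$ is fixed while the torus grows. Our error terms are not uniform in $N$, and we do not treat the case when $N$ grows like a power of $r$.

Several tools are borrowed. The use of the support theorem to separate grains comes from [B]. Martingale correctors and Mayer's graph expansion are classical. Lemma 7.3 is an analytic version of the multiscale coupling of Berger, Cohen, Deuschel and Guo [BCDG, Sect. 4]. Lemma 8.2 uses the compactness method of Avellaneda and Lin [AL].

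Section 2 defines the model and Section 3 states the results. Sections 4 and 5 estimate local times and collisions. Sections 6 and 7 prove the invariance principle and the uniqueness of the stationary distribution. Sections 8 and 9 derive its expansion.

## 2. Preliminaries

### 2.1. Processes on a torus

Fix $d\ge2$, $\delta\in(0,2]$ and $N$, and let $r\ge10N$. Let $\mathcal T=\mathbb R^d/(r\mathbb Z^d)$, with uniform probability measure $\nu$. We write $|z|$ for the distance from $z$ to $0$, and $\mathcal B(z,h)$ for a closed ball.

A *state* is a point $\xi=(b,x_1,\dots,x_N)$ with $|x_i-b|\ge1$ and $|x_i-x_j|\ge\delta$ for $i\ne j$. Thus the grains have radius $\delta/2$ and the stirrer has radius $1-\delta/2$. Our process is $\xi_t=(B_t,X^1_t,\dots,X^N_t)$, where $B$ is Brownian motion. Put $Z^i=X^i-B$. Displacements $X_t-X_0$ are measured in $\mathbb R^{dN}$, using continuous lifts. Let $L^i_t$ be the length of the path of $X^i$, and let $L=\sum_iL^i$.

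Constants $c,C$ may depend on $d,\delta,N$, but not on $r$ or the starting state. We consider two pushing rules.

**Burdzy's rule.** Here $\delta=2$ and $N\le2$. The grain touched by $B$ moves as if it were alone, and pushes the other along the line of centers. States with $b$ at a point of contact of the grains are excluded. By [B, Lemma 2.1], the process is defined for all times and avoids these states.

**The normal rule.** Here $\delta$ and $N$ are arbitrary. The process $Z$ solves the Skorokhod problem with normal reflection in $\{|z_i|\ge1,\ |z_i-z_j|\ge\delta\}$, driven by $-(B,\dots,B)$. This is the usual frictionless contact law for hard balls; see [ST, MV]. It means that $dX$ has a direction $v$ of the form
$$v_i=\lambda_iz_i+\sum_{j\ne i}\lambda_{ij}(z_i-z_j),\qquad\lambda_i\ge0,\quad\lambda_{ij}=\lambda_{ji}\ge0,\tag{2.1}$$
where only active constraints have non-zero multipliers.

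By [S, Thm. 4.1], a Skorokhod problem has a unique solution for every continuous path, depending continuously on the path and the starting point, under two conditions:

- (A) The domain satisfies the uniform exterior sphere condition.
- (B) There are $\varepsilon,c>0$ such that every boundary point $z$ has a unit vector $l$ with $l\cdot v\ge c$ for all inward unit normals $v$ at boundary points within distance $\varepsilon$ of $z$.

To check them, join two of the points $0,z_1,\dots,z_N$ if their distance is less than 3. Each component lifts to $\mathbb R^d$. Choose a root in each component, with $0$ among the roots, and let $l_i$ be $z_i$ minus its root. Then $|l|\le C$, and $l\cdot v\ge c(\sum\lambda_i+\sum\lambda_{ij})$ for all vectors (2.1) at points near $z$. By the Lagrange multiplier rule, (2.1) lists all inward normals, so (B) holds. We also obtain $\sum\lambda_i+\sum\lambda_{ij}\le C|v|$. Expanding the squared constraints then gives $v\cdot(z'-z)\ge-C|v||z'-z|^2$ for all $z'$ in the domain, which is (A).

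### 2.2. Basic properties

Both rules have the following properties.

- **(P1)** The process $\xi$ is continuous and strong Markov, and $X$ is a function of $\xi_0$ and the path of $B$. The dynamics commutes with translations, signed permutations of the $d$ coordinates, and relabeling of the grains. We call a function *symmetric* if it is invariant under all these maps.
- **(P2)** No grain moves while the stirrer touches none. While grain $i$ touches no other grain, $dX^i=Z^i\,dL^i$ and $L^i$ grows only when $|Z^i|=1$.
- **(P3)** Two groups of grains evolve as separate systems, driven by the same $B$, until they touch. A grain whose center stays farther than $2N$ from $B$ does not move and does not affect the others.
- **(P4)** $Z\cdot dX\ge c\,dL$ while $|Z|<r/4$.

For Burdzy's rule, (P1)–(P3) are built into the construction. If grain 1 pushes grain 2 in the unit direction $e$, then $Z^2\cdot e=2+Z^1\cdot e\ge1$, which gives (P4).

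For the normal rule, (P1), (P2) and the first part of (P3) follow from uniqueness. The second part follows by applying these to the contact cluster of the grain, which cannot reach the stirrer. Finally, $z\cdot v=\sum\lambda_i+\delta^2\sum_{i<j}\lambda_{ij}$ gives (P4).

**Lemma 2.1.** *Let $N\ge2$ and $a>0$. For large $r$, the diameter of $\{X^1,\dots,X^N\}$ eventually becomes at least $a$, and the expected value of $L$ at that time is at most $C(a)$.*

*Proof. Step 1.* Let $s=a+10$ and $K=\sqrt N(s+a)$. If the diameter is at most $a$ and $|Z|=K$, then $|Z^1|\ge s$. We claim that there are $K'>K$ and $q>0$ such that, from each such state, the diameter reaches $a$ before $|Z|$ reaches $K'$ with probability at least $q$.

This suffices. Start an attempt when $|Z|\le K$, and end it when $|Z|=K'$ or the diameter is $a$. Itô's formula for $|Z|^2$ and (P4) bound the mean duration of an attempt and its mean contribution to $L$. The grains do not move between attempts.

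By compactness and the support theorem, it is enough to find, for each state in the claim, a path of the stirrer in $\mathbb R^d$ that makes the diameter exceed $a$ and keeps doing so under small perturbations.

*Step 2.* For Burdzy's rule, let $e$ be a unit vector at angle $\pi/4$ to $x_1-x_2$. The line $x_1+\mathbb Re$ is at distance at least $\sqrt2$ from $x_2$. Bring the stirrer to this line behind grain 1 and push in direction $e$. For this path and all nearby paths, every push increases $|X^1-X^2|$. So grain 2 stays at rest, and continuity of the one-grain Skorokhod map applies.

*Step 3.* For the normal rule, stability follows from continuity. Suppose that no path makes the diameter exceed $a$. Put $x_1=0$. Choose a unit vector $e$ such that the centers do not lie on a line parallel to $e$, and let $\Pi$ be the projection on $e^\perp$. Then $Q=\min_y\sum_i|\Pi x_i-y|^2>0$.

For $y\in e^\perp$, bring the stirrer to $y-se$ without touching a grain, and then move it with velocity $e$. The vector $Z^1_t$ is continuous in $(y,t)$ and never vanishes. We have $Z^1_0\cdot e=s$, and $\Pi Z^1_t=-y$ when $|y|=s$. Given $T>3s$, there is therefore $y$ with $Z^1_T\cdot e\ge0$. Otherwise this vector field would point inward on the boundary of the cylinder $\{|y|\le s,\ 0\le t\le T\}$, and would have a zero by Brouwer's theorem.

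For this $y$, the first contact occurs by time $2s$, and the last contact before $T$ occurs no earlier than $T-a-1$. At contact times all $|Z^i|$ are at most $a+1$, and between contacts $Z$ moves linearly. So the same bound holds on $J=[2s,T-a-1]$. Hence $\int_JZ\cdot dX\le CT$. By (2.1), $d|\Pi Z|^2=2\Pi Z\cdot dX\ge0$. Thus $\int_J\Pi Z\cdot dX\le C$ and $|\Pi Z|^2\ge Q$.

Let $F(z)=\sum_i|\Pi z_i|^2\,z_i\cdot e$. For $v$ as in (2.1) and bounded $z$,
$$|\nabla F\cdot v|\le C\Big(\sum\lambda_i|\Pi z_i|+\sum\lambda_{ij}|\Pi(z_i-z_j)|\Big)\le C\sqrt{(z\cdot v)(\Pi z\cdot v)}.$$
Since $dF(Z)=-|\Pi Z|^2dt+\nabla F\cdot dX$, the increment of $F(Z)$ over $J$ is at most $-Q|J|+C\sqrt T$. This is impossible for large $T$, because $F(Z)$ is bounded on $J$. ∎

## 3. Main results

Fix $N\ge2$ and one of the two rules. Let $s_d$ be the area of the unit sphere, and put
$$\kappa=\frac2{d(d-1)},\qquad\gamma=\frac{s_d}{2r^d},\qquad\sigma_t=\inf\{s:L_s\ge t\}.$$

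**Theorem 3.1.** *Let $n\to\infty$ and $r\to\infty$, with arbitrary starting states. If $d=2$, assume that $n/\log r\to\infty$. Then both processes*
$$(\kappa n/N)^{-1/2}(X_{\sigma_{nt}}-X_0),\qquad(\kappa n)^{-1/2}(X_{nt/\gamma}-X_0),\qquad t\ge0,$$
*converge weakly to standard $dN$-dimensional Brownian motion. If $d=2$ and $\liminf n/\log r<\infty$, the first assertion fails for some starting states.*

For $N=2$ the normalization is that of [B, Thm. 3.2]. The clock used there omits the pushes of one grain on the other, which are negligible by Lemma 5.1. That theorem is stated without a relation between $n$ and $r$, and its proof takes $n<r^2/100$. Theorem 3.1 needs no upper bound on $n$, and shows that a lower bound is necessary when $d=2$.

Let $\|\cdot\|$ denote the total mass of the variation of a signed measure. Given a finite signed measure $\Gamma$ on $\mathbb R^d$, let $\Gamma_{ij}$ be the signed measure on $\mathcal T^N$ under which $x_i-x_j$ is distributed as $\Gamma$ mod $r$ and, independently, the $x_k$ with $k\ne i$ are i.i.d. uniform.

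**Theorem 3.2.** *There is a finite signed measure $\Gamma$ on $\mathbb R^d$, depending only on $d$, $\delta$ and the rule, with the following properties. It equals minus Lebesgue measure on $\{|z|<\delta\}$, and for every $N$:*

*(i) For large $r$, the process $\xi$ has a unique stationary distribution $\pi_N$.*

*(ii) The distribution $\widehat\pi_N$ of $(X^1,\dots,X^N)$ under $\pi_N$ satisfies*
$$\Big\|\widehat\pi_N-\nu^N-r^{-d}\sum_{i<j}\big(\Gamma_{ij}-\Gamma(\mathbb R^d)\,\nu^N\big)\Big\|=o(r^{-d}).$$

*(iii) Consequently,*
$$\lim_{r\to\infty}r^d\,\|\widehat\pi_N-\nu^N\|=\binom N2\big(\|\Gamma\|+|\Gamma(\mathbb R^d)|\big)\in(0,\infty).$$

Here is an informal explanation. The uniform distribution fails to be stationary only when the stirrer is near two grains at once. This defect is a localized source with total mass zero. A general source of this kind would have a long range effect. Ours has the symmetries of the cube, and harmonic polynomials of degree at most 3 with these symmetries are constant. This makes the effect summable.

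## 4. Estimates for the local time

Let $g_0(z)=\log|z|$ and $\ell=\log r$ if $d=2$. Let $g_0(z)=-|z|^{2-d}/(d-2)$ and $\ell=1$ if $d\ge3$. The Green function $g$ of the torus satisfies $\frac12\Delta g=-\gamma$ away from $0$. By scaling,
$$g(z)=g_0(z)+r^{2-d}H(z/r)\quad\text{on }[-r/2,r/2]^d,$$
where $H$ is smooth, even and independent of $r$. So for $k=1,2,3$ we have $|\nabla^kg(z)|\le C|z|^{2-d-k}$, and $\nabla^kg=\nabla^kg_0+O(r^{-d})$ on the unit sphere. If $g_*=\min_{|z|\ge1}g$, then $g(z)-g_*\le C\min(|z|,\ell)$ for $|z|\ge1$.

The function $\chi=-\nabla g/(d-1)$ is odd and harmonic away from $0$. Its radial derivative on the unit sphere is $z+O(r^{-d})$. By Itô's formula,
$$X^i_t-X^i_0=\chi(Z^i_t)-\chi(Z^i_0)+M^i_t+A^i_t,\tag{4.1}$$
where $dM^i=\nabla\chi(Z^i)\,dB$ and $dA^i=(I-\nabla\chi(Z^i))\,dX^i$. For $D\ge3$ put
$$V^D_t=\sum_i\int_0^t\mathbf 1\{\min_{j\ne i}|X^i-X^j|\le D\}\,dL^i,\qquad w(\xi)=\sum_i|x_i-b|^{-2d-2}.$$
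By (P2),
$$|dA|\le C(r^{-d}dL+dV^3).\tag{4.2}$$

**Lemma 4.1.** *Let $3\le D\le r$, and let $\tau$ be a stopping time with $m=\mathbb EL_\tau<\infty$. Then:*

*(i) $\mathbb E\int_0^\tau w(\xi_t)\,dt\le C(1+m)$.*

*(ii) $\mathbb E\sup_{t\le\tau}\big|\langle M^i,M^j\rangle_t-\kappa\mathbf 1_{i=j}L^i_tI\big|\le C(1+\sqrt m+m/D+\mathbb EV^D_\tau)$.*

*(iii) $\gamma\,\mathbb E\tau\le C\big(m+\min(\ell,|Z^i_0|)\big)$ for every $i$.*

*(iv) $\mathbb E\sup_{t\le\tau}|L^i_t-\gamma t|\le C(\ell+\sqrt{\ell m}+m/D+\mathbb EV^D_\tau)$.*

*Proof.* We may assume that $\tau$ is bounded.

(i) Apply Itô's formula to $\sum_{k\in\mathbb Z^d}|Z^i+rk|^{-2d}$. This function and its gradient are bounded, and its Laplacian is at least $c|Z^i|^{-2d-2}$.

(ii) Itô's formula for $|\chi(Z^i)|^2$ gives $\mathbb E\operatorname{tr}\langle M\rangle_\tau\le C(1+m)$.

For $i\ne j$, the bounded process $\chi_a(Z^i)\chi_b(Z^j)$ is the sum of a martingale, $\langle M^i_a,M^j_b\rangle$, and terms involving $dX^i$ and $dX^j$. These terms are $O(dL/D+dV^D)$. Indeed, if grain $i$ moves and has no neighbor within distance $D$, then $|Z^j|\ge D-1$.

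For $i=j$, use the function $\chi_a\chi_b+(\kappa/d)\partial_a\partial_bg$ instead. The added term is harmonic. The radial derivative of the sum on the unit sphere is
$$-\frac{2z_az_b}{d-1}-\kappa(\mathbf 1_{a=b}-dz_az_b)+O(r^{-d})=-\kappa\mathbf 1_{a=b}+O(r^{-d}).$$
In both cases the bracket of the martingale is at most $C(\operatorname{tr}\langle M\rangle+\int w\,dt)$. Doob's inequality gives (ii).

(iii), (iv) We have
$$g(Z^i_t)-g(Z^i_0)=-\int_0^t\nabla g(Z^i)\cdot dB+L^i_t-\gamma t+O(r^{-d}L_t+V^D_t).$$
Taking expectations gives (iii). Itô's formula for $(g-g_*)^2$ then gives $\mathbb E\int_0^\tau|\nabla g(Z^i)|^2dt\le C\ell(\ell+m)$, and (iv) follows. ∎

Let $\tau_h=\inf\{t:|X_t-X_0|=h\}$.

**Lemma 4.2.** *There is $D_0$ such that the following holds if $1\le h\le r$, $D_0\le D\le r$ and $v:=\mathbb EV^D_{\tau_h}\le h$. We have $\tau_h<\infty$ a.s. and $\mathbb EL_{\tau_h}\le Ch^2$. Moreover, $Y=X_{\tau_h}-X_0$ satisfies*
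$$|\mathbb EY|\le C(1+v),\qquad\big|\mathbb EY^i(Y^j)^{\mathsf T}-\kappa\mathbf 1_{i=j}\mathbb EL^i_{\tau_h}I\big|\le C(h+h^2/D+hv).$$

*Proof.* First replace $\tau_h$ by $\tau=\tau_h\wedge\sigma_k\wedge k$, and put $m=\mathbb EL_\tau$. The process $M+A$ is within $C$ of $X-X_0$. Apply Itô's formula to $(M+A)(M+A)^{\mathsf T}$. By (4.2) and Lemma 4.1(ii), the second estimate holds with right hand side $C(h+\sqrt m+m/D+hv)$. Taking traces gives $m\le Ch^2$ if $D_0$ is large. Now let $k\to\infty$, and use Lemma 4.1(iii) and (4.1). ∎

## 5. Collision estimates

**Lemma 5.1.** *There is $c_N>0$ with the following property. For every $D\ge3$ there is $C_D$ such that, for $r\ge C_D$, $1\le h\le c_Nr$ and $n\ge1$,*
$$\mathbb EV^D_{\tau_h}\le C_Dh^{1/2},\qquad\mathbb EV^D_{\sigma_n}\le C_D(n^{1/4}+nr^{-3/2}).$$

*Proof. Step 1.* We prove the first bound by induction on $N$. It is trivial for $N=1$. We may assume that $h\ge D$.

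Suppose that the centers split into two groups more than $2h+D$ apart. Then (P3) and the induction hypothesis give the bound. Otherwise they lift to a set of diameter at most $3Nh$. Let $\rho(x)^2=\sum_i|x_i-\bar x|^2$, where $\bar x$ is the mean, and let $f=\rho^{1/2}$. Up to time $\tau_h$ we have $\rho\le Ch$, so we may work in $\mathbb R^d$ if $c_N$ is small. Since $|x_i-\bar x|^2\le(1-1/N)\rho^2$,
$$\Delta_{x_i}f\ge\tfrac14(1-1/N)(2d-3)\rho^{-3/2}>0.\tag{5.1}$$

*Step 2.* Divide time into stages, using a small $\varepsilon$ and a large $\rho_0$. A stage that starts with $\rho\ge\rho_0$ lasts until $X$ has moved by $s=\varepsilon\rho$. A stage that starts with $\rho<\rho_0$ lasts until $\rho=2\rho_0$. We claim that in each stage
$$\mathbb E[\text{increment of }V^D]\le C_D\,\mathbb E[\text{increment of }f].\tag{5.2}$$
For the second kind of stage this follows from Lemma 2.1.

At the start of a stage of the first kind, the centers split into two groups at distance at least $c\rho$. Take $\varepsilon<c/4$. The induction hypothesis gives $\mathbb EV^{D'}_{\tau_s}\le C_{D'}s^{1/2}$ for each fixed $D'$, once $\rho$ is large. By Lemma 4.2, as $\rho\to\infty$, the displacement $Y$ satisfies
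$$\mathbb EY=o(s),\qquad\mathbb EY^i(Y^j)^{\mathsf T}=\kappa\mathbf 1_{i=j}\mathbb EL^i_{\tau_s}I+o(s^2).$$
Since $|Y|=s$, Taylor's formula and (5.1) show that the mean increment of $f$ is at least $(c\varepsilon^2-C\varepsilon^3-o(1))\rho^{1/2}$. Choosing first $\varepsilon$ and then $\rho_0$ gives (5.2).

Sum (5.2) over the stages that begin before $\tau_h$. At the end of each of them $f\le C_Dh^{1/2}$. This completes the induction.

*Step 3.* Lemma 4.2, with a large fixed $D$, now gives $ch^2\le\mathbb EL_{\tau_h}\le Ch^2$ for large $h\le c_Nr$. Take $h=\min(\sqrt n,c_Nr/2)$, and cut time into successive copies of $\tau_h$. Let $J$ be the number of pieces that begin before $\sigma_n$. After $\sigma_n$, the last piece ends before $X$ moves by more than $2h$. Hence $ch^2\,\mathbb EJ\le n+Ch^2$. So $\mathbb EV^D_{\sigma_n}\le C_D(1+n/h^2)h^{1/2}$, which is the second bound. ∎

## 6. Invariance principle

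We first treat the scales needed later. The remaining scales are handled at the end of Section 7.

**Lemma 6.1.** *The convergence in Theorem 3.1 holds if $n\le r^{5/2}$. If $N=2$, $p=X^1-X^2$ and $n\le r^{5/2}$, then $(\kappa n)^{-1/2}(p_{\sigma_{nt}}-p_0)$ converges to standard Brownian motion without the assumption $n/\log r\to\infty$.*

*Proof.* Fix $T$. All estimates below hold in probability, uniformly for $t\le\sigma_{nT}$. By Lemma 5.1, $V^D_t=o(n)$ for every $D$. Letting $D\to\infty$ in Lemma 4.1, we obtain
$$\langle M^i,M^j\rangle_t=\kappa\mathbf 1_{i=j}L^i_tI+o(n).$$
If $n/\ell\to\infty$, we also obtain $L^i_t=\gamma t+o(n)$, and hence $L^i_t=L_t/N+o(n)$. The bracket of $M^1-M^2$ for $N=2$ is $\kappa L_tI+o(n)$ in every case.

The central limit theorem for continuous martingales and a random time change give all the assertions with $M$ in place of $X-X_0$. By (4.1), it remains to show that
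$$\sup_{t\le\sigma_{nT}}|A_t|=o(\sqrt n).\tag{6.1}$$
This is the only place where we use $n\le r^{5/2}$. By (4.2) and Lemma 5.1, the left hand side has mean $O(n^{1/4}+nr^{-3/2})=o(\sqrt n)$. ∎

*Proof of the last assertion of Theorem 3.1.* Suppose that $d=2$ and $n\le K\log r$. Start with the stirrer touching grain 1, and the other centers at least $r/4$ away. For a single grain, the value of $L$ when $|Z^1|$ reaches $r/8$ is exponential with mean $\log(r/8)$. So for large $r$, the time $\sigma_n$ comes first with probability at least $e^{-2K}$. On this event grain 1 has moved by at most $n$, and grain 2 has not moved at all. This rules out a Gaussian limit. ∎

## 7. Oscillation estimates

Let $P_t$ be the semigroup of $\xi$, and $P=P_1$. For bounded measurable $u$ and $F$, we write $\mathcal Gu=F$ if
$$\mathbb Eu(\xi_\tau)=u(\xi_0)+\mathbb E\int_0^\tau F(\xi_t)\,dt$$
for all starting states and all stopping times with finite mean. We say that this holds *in a set* if it holds for stopping times up to the exit from that set.

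**Lemma 7.1.** *There is $C_1\ge1$ with the following property. Let $N=1$, $|Z_0|\le2$ and $1\le h\le r/(4C_1)$. There is a stopping time $S$ with $|Z_S|=2$ such that, on the event that $B$ and $X$ stay within $C_1h$ of $X_0$ until $S$, the distribution of $(X_S-X_0,Z_S)$ dominates $e^{-C_1h}$ times the product of Lebesgue measure on $\mathcal B(0,2h)$ and the uniform distribution on $\{|z|=2\}$.*

*Proof.* A cycle consists of running until $|Z|=3$ and then until $|Z|=2$. Call it good if $L$ grows by at most 1 and $|Z|$ stays below 4. By Harnack's inequality, the endpoint of the second half, on the event that $|Z|$ stays below 4, has a density bounded below.

So after one good cycle $Z$ dominates a multiple of the uniform distribution, given $X$. From a uniform start, the joint distribution of the displacement and the endpoint of a good cycle dominates $\eta\times\text{uniform}$. Here $\eta\ne0$ is a rotation invariant measure on $\mathbb R^d\setminus\{0\}$.

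Since $d\ge2$, the measure $\eta*\eta$ is absolutely continuous. It is even, so $\eta^{*4}$ dominates a multiple of Lebesgue measure on some ball $\mathcal B(0,\varepsilon)$. By induction, $\eta^{*4k}$ dominates $c^k$ times Lebesgue measure on $\mathcal B(0,k\varepsilon/2)$. Let $S$ be the end of cycle $4k+1$, where $k=\lceil2(2h+1)/\varepsilon\rceil$. ∎

**Lemma 7.2.** *Let $r$ be large, and let $x_1,\dots,x_N$ be at least $(\log r)^{2/3}$ apart. Brownian motion started at distance 2 from one of these points hits the unit sphere around any prescribed $x_j$ before the other unit spheres with probability at least $(\log r)^{-C}$.*

*Proof.* Let $\varphi$ be this probability as a function of the starting point. It is at least $1/2$ at distance 2 from $x_j$.

If $d\ge3$, consider the harmonic function $(d-2)\sum_{k\ne j}(g(b-x_k)-g(b-x_j))$. Up to $o(1)$, it equals $N-1$ on the sphere around $x_j$, $-1$ on the other spheres, and $-2^{2-d}$ at distance 2 from the other centers. Optional stopping gives $\varphi\ge1/(3N)$ at the latter points.

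If $d=2$, fix $k$. Call $s\in[2,r/8]$ good if no other center is at distance between $s/4$ and $4s$ from $x_k$. On a circle of good radius around $x_k$, the function $\varphi$ is comparable to its mean. If $[s_1,s_2]$ consists of good radii, this mean is a positive affine function of $\log s$ on $(s_1/2,2s_2)$. So it varies by a factor at most $C\log r$ on $[s_1,s_2]$.

The other radii form fewer than $N$ intervals of bounded logarithmic length. They can be crossed by Harnack chains of bounded length. Such chains also connect all points at distance at least $cr$ from the centers. Hence the values of $\varphi$ at distance 2 from different centers differ by a factor at most $(\log r)^C$. ∎

The next lemma will be used in two settings.

- **Setting I.** The number $N$ is arbitrary, $p(\xi)=x\in\mathcal T^N$, $\mathcal E$ is the set of all states, and $h_0=(\log r)^{2/3}$.
- **Setting II.** Here $N=2$, $p(\xi)=x_1-x_2\in\mathcal T$, $\mathcal E=\{\min_i|x_i-b|\le2\}$, and $h_0$ is a large constant. Only symmetric functions are considered.

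For a function $u$, let $\operatorname{osc}(z,h)$ be its oscillation over $\{\xi\in\mathcal E:p(\xi)\in\mathcal B(z,h)\}$. When $p$ first hits a sphere, the stirrer touches a grain by (P2), so the state is in $\mathcal E$.

Lemma 6.1 applies to $p$ on all spatial scales between $h_0$ and $r$. Together with the Markov property and Lemma 4.1, it shows that the exit time $\tau$ of $p$ from a ball of radius $s\in[h_0,r/3]$ satisfies, from any state in $\mathcal E$,
$$\mathbb EL_\tau+r^{-d}\,\mathbb E\tau+\mathbb E\int_0^\tau w\,dt\le Cs^2.\tag{7.1}$$

**Lemma 7.3.** *There is $\alpha\in(0,1)$ such that the following holds in both settings, for large $r$ and $h_0\le h\le R\le r/10$. Suppose that $\operatorname{osc}(z,3R)\le1$. Suppose also that $\mathbb E\int_0^\tau|\mathcal Gu|\,dt\le s/R$ for the exit time $\tau$ from every ball of radius $s\ge h_0$ contained in $\mathcal B(z,3R)$, from every state of $\mathcal E$ in that ball. Then*
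$$\operatorname{osc}(z,h)\le C(h/R)^\alpha+Ce^{Ch_0}(h_0/R)^\alpha.$$

*Proof.* Let $h_k=\Lambda^kh_0$, where $\Lambda\ge4$ is a large constant chosen before $h_0$. Let $K$ be the largest $k$ with $h_k\le R$. We may assume that $K\ge2$.

*Step 1.* Let $1\le k<K$ and $|y-z|\le R$. Cut the boundary of $\mathcal B(y,h_{k+1})$ into cells of diameter at most $h_{k-1}$, by scaling a fixed partition whose cell boundaries are null sets. If $\Lambda$ is large, the Brownian exit distributions from any two points of $\mathcal B(y,h_k)$ differ by at most $1/6$ on every set. By Lemma 6.1, two copies of our process started in $\mathcal B(y,h_k)$ can be coupled to exit in the same cell with probability at least $2/3$. Hence
$$\operatorname{osc}(y,h_k)\le\tfrac23\sup_{|y'-y|=h_{k+1}}\operatorname{osc}(y',h_{k-1})+\tfrac13\operatorname{osc}(y,h_{k+1})+2h_{k+1}/R.\tag{7.2}$$

*Step 2.* We claim that, with $q=e^{-Ch_0}$,
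$$\operatorname{osc}(y,h_0)\le(1-q)\operatorname{osc}(y,h_1)+2h_1/R.\tag{7.3}$$
Choose $y^*$ with $3h_0\le|y^*-y|\le Ch_0$ at which the centers are at least $10C_1h_0$ apart. By Lemma 6.1, from any start in $\mathcal B(y,h_0)$, the process $p$ hits $\mathcal B(y^*,h_0)$ before leaving $\mathcal B(y,(C+2)h_0)$ with probability at least $c$. The stirrer then touches a grain.

In Setting II, apply Lemma 7.1 to that grain. The symmetry $(b,x_1,x_2)\mapsto(-b,-x_2,-x_1)$ preserves $p$, so we may take it to be grain 1. The distribution of $(p,Z^1)$ then dominates $q$ times the product of the uniform distributions on $\mathcal B(y^*,1)$ and $\{|z|=2\}$.

In Setting I, apply Lemma 7.1 to the touched grain, and then to grains $1,\dots,N$ in turn. Use Lemma 7.2 to travel between them. The final distribution dominates $q$ times the one under which the $X^i$ are independent and uniform in $\mathcal B(y^*_i,1)$, and $Z^N$ is independent and uniform on $\{|z|=2\}$.

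For large $\Lambda$, these successful paths stay inside $\mathcal B(y,h_1)$. Stop when the moves are completed or $p$ leaves that ball. The stopped distributions from any two starting states share a component of mass $q$, up to symmetries in Setting II. This proves (7.3).

*Step 3.* Let
$$a_k=\sup_{|y-z|\le2R}\big(\operatorname{osc}(y,h_k)-|y-z|/R\big).$$
Then $0\le a_0\le\dots\le a_K\le1$, and points with $|y-z|\ge R$ contribute at most $0$. By (7.2),
$$a_k\le\tfrac23a_{k-1}+\tfrac13a_{k+1}+3\Lambda^{k+1-K}.$$
Thus $d_k=a_k-a_{k-1}$ satisfies $2d_k\le d_{k+1}+9\Lambda^{k+1-K}$, which gives $d_k\le C2^{k-K}$. By (7.3), $qa_0\le d_1+2\Lambda^{1-K}$. Therefore $a_k\le C2^{k-K}+C2^{-K}/q$. Take $\alpha=\log2/\log\Lambda$. ∎

**Lemma 7.4.** *For large $r$ there is a unique stationary distribution $\pi=\pi_N$. For every measurable $f$ with $|f|\le1$ there is $u$ with $\mathcal Gu=\pi f-f$ and $|u|\le Cr^{d+2}$. It is symmetric if $f$ is. In Setting I it satisfies $\operatorname{osc}(z,h_0)\le Cr^{d+2-\beta}$ for all $z$, where $\beta=\alpha/2$.*

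*Proof.* Let $u$ be any bounded function with $|\mathcal Gu|\le2$, and let $\operatorname{osc}u$ be its global oscillation. Apply Lemma 7.3, with $R=r/10$, to $u/(\operatorname{osc}u+Cr^{d+2})$. By (7.1), its hypotheses hold. Since $h_0=o(\log r)$,
$$\operatorname{osc}(z,h)\le C\big((h/r)^\alpha+r^{-\beta}\big)(\operatorname{osc}u+r^{d+2}).\tag{7.4}$$
Fix $\varepsilon$ so small that the factor in front is at most $1/2$ for $h=\varepsilon r$ and large $r$. By Lemma 6.1 and the Markov property, $X$ hits $\mathcal B(z,\varepsilon r)$ in mean time at most $Cr^{d+2}$. Hence $\operatorname{osc}u\le\frac12\operatorname{osc}u+Cr^{d+2}$, and so $\operatorname{osc}u\le Cr^{d+2}$.

This applies to the resolvent $R_\lambda f$, because $\mathcal GR_\lambda f=\lambda R_\lambda f-f$. For $\lambda=cr^{-d-2}$ with $c$ small, the Markov kernel $\lambda R_\lambda$ therefore contracts oscillations by a factor $1/2$. It has a unique invariant probability $\pi$. Since it commutes with $P_t$, the measure $\pi$ is the unique stationary distribution.

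Put $u=\lambda^{-1}\sum_{k\ge1}(\lambda R_\lambda)^k(f-\pi f)$. Then $u=R_\lambda(f-\pi f+\lambda u)$, so $\mathcal Gu=\pi f-f$. The last claim follows from (7.4). ∎

This proves Theorem 3.2(i). By uniqueness, $\pi$ is invariant under the maps in (P1).

*End of the proof of Theorem 3.1.* It remains to prove (6.1) for $n>r^{5/2}$. Let $T_0=r^{d+2}$, and let $S$ be the variation of $A$ on $[0,T_0]$. By (4.2) and Lemma 5.1, the variation of $A$ up to $\sigma_{r^2}$ has mean at most $Cr^{1/2}$. By Lemma 4.1(iv), $\sigma_{r^2}\ge cT_0$ with probability at least $1/2$. The Markov property gives $\mathbb ES\le Cr^{1/2}$ from every state. Hence $\mathbb ES^2\le Cr$, by Kac's moment formula.

The function $f(\xi)=\mathbb E_\xi A_{T_0}/T_0$ is odd under $\xi\mapsto-\xi$, so $\pi f=0$. Solve $\mathcal Gu=-f$ by Lemma 7.4, coordinatewise, and put
$$u_1(\xi)=u(\xi)+\frac1{T_0}\int_0^{T_0}\mathbb E_\xi A_s\,ds.$$
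Then $|u_1|\le Cr^{1/2}$, and additivity of $A$ gives $\mathbb E_\xi[A_{T_0}+u_1(\xi_{T_0})]=u_1(\xi)$. So $A_{kT_0}+u_1(\xi_{kT_0})$ is a martingale. Doob's inequality yields $\mathbb E\sup_{t\le kT_0}|A_t|^2\le Ckr$. With probability tending to 1, $\sigma_{nT}\le kT_0$ for some $k=O(n/r^2)$. Then $kr=O(n/r)=o(n)$, which proves (6.1). ∎

## 8. Estimates for pairs of grains

Let $U_b$ be the uniform distribution on $\{x\in\mathcal T:|x-b|\ge1\}$. Let $\mu_N$ be the measure $\nu(db)U_b^N(dx)$ restricted to the set of states. Its $x$-marginal is within $O(r^{-2d})$, in total variation, of $\nu^N$ restricted to non-overlapping configurations. This follows by computing the density.

For a two-grain state put
$$\langle\xi\rangle=|x_1-b|+|x_2-b|,\qquad p=x_1-x_2,\qquad w_*=(1+|p|)(r^{-d}+w).$$

Consider a Brownian path $\omega$ from $b$ to $b'$ on $[0,t]$, where $t\le1$. Put
$$\varrho=4N+\max_s|\omega_s-\omega_0|,\qquad W=\mathcal B(b,\varrho).$$
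All moments of $\varrho$ are finite. By (P3), grains with centers outside $W$ play no role, and the other centers stay in $W$. Let $F_\omega$ map the initial positions of the grains to the final ones, and let $\Phi_\omega$ be this map for a single grain.

The signed measure $\varepsilon_\omega=\Phi_\omega U_b-U_{b'}$ has total mass zero and is carried by points within distance 1 of the path. Hence $\|\varepsilon_\omega\|\le C(\varrho/r)^d$.

For one grain, $Z$ is reflected Brownian motion, which preserves the uniform distribution. If $B_0$ is uniform and independent of $Z_0$, then $B_t$ is uniform and independent of $Z_t$. So $\mu_1$ is stationary. Writing $\mathbb E_\nu$ for the expectation with $b$ uniform, we obtain, for all bounded $G$,
$$\mathbb E_\nu\int G(b',x)\,\varepsilon_\omega(dx)=0.\tag{8.1}$$

**Lemma 8.1.** *Let $t\le1$.*

*(i) If $|f|\le1$, then $|\mu_N(P_tf-f)|\le Cr^{-2d}$.*

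*(ii) If $N=2$ and $|v|\le\langle\xi\rangle^3$, then $|\mu_2(P_tv-v)|\le Cr^{-2d}$.*

*(iii) Let $u$ be symmetric on $\mathcal T^{N+1}$, with $|u(b,x)-u(b',x')|\le\Omega(1+|x-x'|)$ for all arguments. Put $\bar u(b,x_1,x_2)=\int u(b,x_1,x_2,y)\,U_b^{N-2}(dy)$. Then*
$$\mu_N(Pu-u)=\tbinom N2\mu_2(P\bar u-\bar u)+O(r^{-3d}\Omega).$$

*Proof.* Let $\iota$ be the indicator that the listed grains do not overlap, and let $x_{-i}$ be $x$ with $x_i$ omitted. Define
$$\Theta^N_\omega=F_\omega(\iota U_b^N)-\iota U_{b'}^N-\sum_i\varepsilon_\omega(dx_i)\,\iota(x_{-i})\,U_{b'}^{N-1}(dx_{-i}).$$
By (8.1), for any extension of $u$ outside the set of states,
$$\mu_N(P_tu-u)=\mathbb E_\nu\,\Theta^N_\omega(u(b',\cdot)).\tag{8.2}$$

Fix the set $S=\{i:x_i\in W\}$ and the positions $y$ of the other grains. Outside $W$ the measures $U_b$ and $U_{b'}$ agree. With respect to them, $\Theta^N_\omega$ disintegrates into signed measures on $W^S$ of norm at most $C(\varrho/r)^{d|S|}$.

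These measures vanish if $S=\emptyset$. They also vanish if $|S|=1$, because the points excluded by $y$ are not moved by $\Phi_\omega$. This proves (i) and (ii).

Next we show that each of these measures has total mass zero. This is clear for the terms containing $\varepsilon_\omega$. For the other two, we need the volume of admissible configurations in $W^S$, given $y$, to be the same for the stirrer at $b$ and at $b'$. Write each constraint as one minus the indicator of an overlap, and expand the product as a sum over graphs. Each integral factors over the components of its graph. The component of the stirrer lies within distance $2N$ of it. So it involves neither $y$ nor the boundary of $W$, and its integral does not depend on the position of the stirrer.

It follows that the sets $S$ with $|S|\ge3$ contribute $O(\varrho^Cr^{-3d}\Omega)$ to $\Theta^N_\omega(u(b',\cdot))$. If $|S|=2$, and $y$ is non-overlapping and farther than 2 from $W$, the measure on $W^S$ is $\Theta^2_\omega$. The remaining $y\in\mathcal T^{N-2}$ have measure at most $C(\varrho/r)^d$. Hence
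$$\Theta^N_\omega(u(b',\cdot))=\tbinom N2\Theta^2_\omega(\bar u(b',\cdot))+O(\varrho^Cr^{-3d}\Omega),$$
and (iii) follows from (8.2). ∎

If $|f|\le1$ and $\mathcal Gu=\pi_Nf-f$, then $u-Pu=\int_0^1P_s(f-\pi_Nf)\,ds$. So Lemma 8.1(i) gives
$$\mu_N(f-\pi_Nf)=\mu_N(u-Pu)+O(r^{-2d}).\tag{8.3}$$

The next lemma is in Setting II. Fix a reference state $\xi_*\in\mathcal E$ whose relative positions do not depend on $r$.

**Lemma 8.2.** *Let $v$ be symmetric.*

*(i) There are $\theta\in(0,1)$ and $C_0$ such that, if $C_0\le R\le r/4$ and $|\mathcal Gv|\le w_*$ in $\{|p|<R\}$, then*
$$\operatorname{osc}(0,\theta R)\le\tfrac12\theta^3\operatorname{osc}(0,R)+C_0R^3.$$

*(ii) If $|v|\le r^3$ and $|\mathcal Gv|\le w_*$ everywhere, then $|v(\xi)-v(\xi_*)|\le C\langle\xi\rangle^3$ and $|\mu_2(Pv-v)|\le Cr^{-2d}$.*

*(iii) If $|v|\le r^3$ and $|Pv-v|\le w_*$, then $|\mu_2(Pv-v)|\le Cr^{-2d}$.*

*Proof.* (i) Let $H$ be harmonic in $\{|z|<1/2\}$, with oscillation at most 1, and invariant under signed permutations. Its odd derivatives at $0$ vanish. Its Hessian at $0$ is a multiple of the identity with zero trace, so it vanishes too. Hence the oscillation of $H$ on $\mathcal B(0,\theta)$ is at most $C\theta^4$. Fix $\theta<1/4$ such that $C\theta^4<\theta^3/2$.

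Suppose that the claim fails for $C_0=k$, for every $k$. After normalizing, we obtain $R_k\to\infty$ and symmetric $v_k$ with
$$\operatorname{osc}(0,R_k)=1,\qquad\operatorname{osc}(0,\theta R_k)>\theta^3/2,\qquad|\mathcal Gv_k|\le w_*/(kR_k^3).$$
By (7.1), the mean integral of $|\mathcal Gv_k|$ until the exit from a ball of radius $s\ge h_0$ inside $\mathcal B(0,R_k)$ is at most $Cs/(kR_k)$. So Lemma 7.3, with $R=R_k/6$, gives $\operatorname{osc}(z,h)\le C(h/R_k)^\alpha+o(1)$ for $|z|\le R_k/2$.

Subtract constants and pass to a subsequence. By the Arzelà–Ascoli argument there is a continuous $H$ such that $v_k(\xi)-H(p/R_k)\to0$ uniformly on $\mathcal E\cap\{|p|\le R_k/2\}$. By Lemma 6.1 and the definition of $\mathcal G$, the function $H$ has the mean value property. It is invariant under signed permutations. This contradicts the choice of $\theta$.

(ii) Iterating (i) downward from $R=r/4$ gives $\operatorname{osc}(0,R)\le CR^3$ for all $R\ge1$. From a state outside $\mathcal E$, run the process until it enters $\mathcal E$. The grains do not move meanwhile, so Lemma 4.1(i),(iii) bound the mean integral of $w_*$ by $C\langle\xi\rangle^2$. This proves the first estimate. The second follows from Lemma 8.1(ii).

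(iii) Put $F=Pv-v$ and $\tilde v=\int_0^1P_sv\,ds$. The strong Markov property gives $\mathcal G\tilde v=F$. By (ii),
$$\int_0^1\mu_2(P_sF)\,ds=\mu_2(P\tilde v-\tilde v)=O(r^{-2d}).$$
Since $|F|\le C\langle\xi\rangle$, Lemma 8.1(ii) gives $\mu_2(P_sF)=\mu_2(F)+O(r^{-2d})$. ∎

## 9. Stationary measure

*Proof of Theorem 3.2(ii)–(iii).* All signed measures to be estimated are invariant under the maps in (P1). So their norms can be computed with symmetric test functions.

*Step 1.* Let $N=2$, and let $\Gamma_r$ be $r^d$ times the difference between the stationary distribution of $p$ and $\nu$. Let $f=f(p)$ be symmetric, with $|f|\le1$. Take $u$ from Lemma 7.4 and put $v_r=r^{-d}(u-u(\xi_*))$. Then (8.3) becomes
$$\Gamma_r(f)=-\int_{|p|<\delta}(f-\pi_2f)\,dp+r^{2d}\mu_2(Pv_r-v_r)+O(r^{-d}).\tag{9.1}$$
We have $|v_r|\le Cr^2$ and $|\mathcal Gv_r|\le2r^{-d}$. Lemma 8.2(ii) gives
$$|v_r|\le C\langle\xi\rangle^3,\qquad\|\Gamma_r\|\le C.\tag{9.2}$$

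Suppose in addition that $\nu f=0$ and $f=0$ on $\mathcal B(0,K)$, where $2\le K\le r/4$. Then $\pi_2f=O(r^{-d})$. Hence $|\mathcal Gv_r|\le Cw_*/K$ and $|v_r|\le Cr^3/K$. By (9.1) and Lemma 8.2(ii), $|\Gamma_r(f)|\le C/K$. So outside $\mathcal B(0,K)$, the measure $\Gamma_r$ is within $C/K$ of a multiple of $\nu$. Its total mass is zero, and therefore
$$\limsup_{r\to\infty}\big\|\Gamma_r-\Gamma_r|_{\mathcal B(0,K)}+\Gamma_r(\mathcal B(0,K))\,\nu\big\|\le C/K.\tag{9.3}$$

*Step 2.* We show that $\Gamma_r|_{\mathcal B(0,K)}$ converges in norm. Let $f$ be supported in $\mathcal B(0,K)$, so that $\pi_2f=O(r^{-d})$. We identify states of bounded size on different tori, modulo translations. All limits in this step are uniform in $f$.

Fix a large $R$, and let $\tau$ be the time when $|p|$ reaches $R$. Start with $|p|\le R$ and $|Z^1|\le4R$. An *outer piece* of the path begins when $|Z^1|$ reaches $8R$, and ends when it returns to $4R$. The remaining pieces have distributions that do not depend on $r$, and bounded mean durations.

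During an outer piece the grains are at rest. By Itô's formula for $g$, its mean duration divided by $r^d$ converges to a positive constant. The distribution of its endpoint converges in norm, uniformly in its starting point. Indeed, a path that returns before reaching distance $\sqrt r$ behaves as in $\mathbb R^d$, and any other path returns at an asymptotically uniform point, by the standard estimate for harmonic measure from far away.

Since $\mathbb E\tau\le C(R)r^d$, the mean number of outer pieces before $\tau$ is bounded. Coupling the pieces one at a time shows that the distribution of $\xi_\tau$ and the measure $r^{-d}\,\mathbb E\int_0^\tau\mathbf 1\{p_t\in\cdot\}\,dt$ converge in norm, uniformly in the starting state.

Apply the definition of $\mathcal G$ on two tori with edge lengths $r,r'\to\infty$. On the above starting states we obtain $v_r-v_{r'}=H+o(1)$, where
$$H(\xi)=\mathbb E_\xi(v_r-v_{r'})(\xi_\tau)$$
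is computed on the first torus. The function $H$ is symmetric, $|H|\le CR^3$ by (9.2), and $\mathcal GH=0$ in $\{|p|<R\}$. Applying Lemma 8.2(i) to large multiples of $H$ gives
$$\operatorname{osc}(0,\theta^jR)\le C2^{-j}(\theta^jR)^3\qquad\text{if }\theta^{j-1}R\ge C_0.$$
Every value of $H$ is an average of its values on $\mathcal E$ with the same $p$. Letting $R\to\infty$, we conclude that $v_r-v_{r'}\to0$ uniformly on states of bounded size.

When $\varrho<r/10$, the measure $r^{2d}\Theta^2_\omega$ depends on $r$ only through a factor $1+o(1)$. By (8.2), (9.1), (9.2) and the moment bounds for $\varrho$, we obtain $\Gamma_r(f)-\Gamma_{r'}(f)\to0$.

Let $\Gamma$ be the local limit of $\Gamma_r$. It is finite by (9.2), and it equals minus Lebesgue measure on $\{|z|<\delta\}$ because grains do not overlap. Letting $K\to\infty$ in (9.3) proves (ii) for $N=2$.

*Step 3.* Let $N\ge3$. Let $f=f(x)$ be symmetric, with $|f|\le1$ and $\nu^Nf=0$, and put $\bar f(x_1,x_2)=\int f(x_1,x_2,y)\,\nu^{N-2}(dy)$. Let $u$ and $u_2$ be the functions given by Lemma 7.4 for $f$ and $\bar f$.

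If $(b,x)$ is not a state, define $u(b,x)$ as the supremum of $u$ over states $(b',x')$ with $|x'-x|<C_2$. Here $C_2$ is a constant for which such states always exist. This extension is symmetric, and its value at a non-state does not depend on $b$. By Lemma 7.4 and chaining, it satisfies the hypothesis of Lemma 8.1(iii) with
$$\Omega=Cr^{d+2-\beta}.$$

Fix a two-grain state $\xi=(b,x_1,x_2)$, and let $\omega$ run from $b$ for unit time. Define
$$a(\xi)=\mathbb E_b\int u\big(b',F_\omega(x_1,x_2),\Phi_\omega y_3,\dots,\Phi_\omega y_N\big)\,U_b^{N-2}(dy).$$
Let $G_\omega$ be the indicator that $x_1$ or $x_2$ is within distance 2 of $W$. Then $\mathbb E_b[\varrho^kG_\omega]\le C(k)w(\xi)$ for every $k$. We claim that
$$a-\bar u=\int\iota\,(Pu-u)(\xi,y)\,U_b^{N-2}(dy)+O\big(\Omega(r^{-2d}+r^{-d}w)\big).\tag{9.4}$$
For fixed $(\omega,y)$, the integrands on the two sides are $O(\varrho\Omega)$. They agree if $W$ contains no center. They also agree if $(\xi,y)$ is a state and either $W$ contains only one center or it contains no $y_k$. The remaining $y$ have measure at most $C\varrho^{2d}(r^{-2d}+r^{-d}G_\omega)$. This proves (9.4).

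Except for a set of $y$ of measure $O((\varrho/r)^d)$, the extra grains neither overlap with anything nor lie in $W$. So the integral in (9.4) equals
$$\pi_Nf-\int_0^1P_s\bar f\,ds+O(r^{-d})=Pu_2-u_2+\pi_Nf-\pi_2\bar f+O(r^{-d}).\tag{9.5}$$

Next expand $(\Phi_\omega U_b)^{N-2}=(U_{b'}+\varepsilon_\omega)^{N-2}$ in the definition of $a$. The term without $\varepsilon_\omega$ gives $P\bar u$. Terms with two or more factors $\varepsilon_\omega$ give $O(\Omega r^{-2d})$. In the terms with one factor, replacing $F_\omega(x_1,x_2)$ by $(x_1,x_2)$ costs $O(\Omega r^{-d}w)$. Hence
$$a-P\bar u=e(b)+O\big(\Omega(r^{-2d}+r^{-d}w)\big),\tag{9.6}$$
where
$$e(b)=(N-2)\,\mathbb E_b\int u(b',x_1,x_2,y)\,(\varepsilon_\omega\times U_{b'}^{N-3})(dy).$$

*Step 4.* We remove $e$ by a corrector. Keep $x_1,x_2$ fixed, and regard $e$ as a function on all of $\mathcal T$. Since $\varepsilon_\omega$ has mass zero, $|e|\le Cr^{-d}\Omega$. Let $\varphi$ be smooth. In $\int\varphi e\,db$, identity (8.1) allows us to replace $\varphi(b)$ by $\varphi(b)-\varphi(b')$. Therefore
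$$\Big|\int\varphi e\,db\Big|\le Cr^{-d}\Omega\int|\nabla\varphi|\,db.$$
In particular, $e$ has mean zero.

Let $k_n$ be the heat kernel of $\mathcal T$ at time $n$, and put $\psi=e+\sum_{n\ge1}k_n*e$. Then $\psi-k_1*\psi=e$. Since $\int|\nabla^2k_n|\le Cn^{-1}e^{-cn/r^2}$,
$$|\psi(b)-\psi(b')|\le Cr^{-d}\Omega\,(1+|b-b'|)\log r.$$
So the symmetric function $\Psi(\xi)=\psi(b)-\frac12(\psi(x_1)+\psi(x_2))$ satisfies
$$|\Psi|\le Cr^{2-\beta}\langle\xi\rangle\log r.\tag{9.7}$$
The function $\psi$ depends on $(x_1,x_2)$, but these points move only if $G_\omega=1$, and then $\langle\xi\rangle\le C(\varrho+|p|)$. Hence
$$P\Psi-\Psi=-e(b)+O\big(r^{2-\beta}(1+|p|)\,w\log r\big).\tag{9.8}$$

*Step 5.* Put
$$v=r^{-d}(\bar u-\Psi-u_2),\qquad\eta=|\pi_Nf|+|\pi_2\bar f|+r^{-\beta}\log r.$$
Combining (9.4)–(9.8), and using $d\ge2$, we obtain $|Pv-v|\le C\eta w_*$ and $|v|\le Cr^2\le C\eta r^3$. By Lemma 8.2(iii), $\mu_2(Pv-v)=O(\eta r^{-2d})$. By (9.7) and Lemma 8.1(ii), $\mu_2(P\Psi-\Psi)=O(\eta r^{-d})$. Lemma 8.1(iii) now gives
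$$\mu_N(Pu-u)=\tbinom N2\mu_2(Pu_2-u_2)+O(\eta r^{-d}).$$
By (8.3), this means that
$$\mu_N(f-\pi_Nf)=\tbinom N2\mu_2(\bar f-\pi_2\bar f)+O(\eta r^{-d}).$$

Both $\mu_N$ and $\mu_2$ have total mass $1+O(r^{-d})$. Since $\nu^Nf=0$, inclusion–exclusion over overlapping pairs gives $\mu_Nf=\binom N2\mu_2\bar f+O(r^{-2d})$. Therefore
$$\pi_Nf=\tbinom N2\pi_2\bar f+O(\eta r^{-d}).$$
By Step 1, $\pi_2\bar f=O(r^{-d})$. The last display then gives $\pi_Nf=O(r^{-d})$, so $\eta\to0$ uniformly in $f$. Together with the case $N=2$, this proves (ii).

Finally, up to a mass that is small for large $K$ and $r$, the measure $|\Gamma_{ij}|$ is carried by the set where $\{i,j\}$ is the only pair within distance $K$. These sets are disjoint, and their $\nu^N$-measures tend to zero. Also $\|\Gamma_{ij}\|\to\|\Gamma\|$. Hence (iii) follows from (ii). The limit is positive because $\Gamma\ne0$. ∎
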